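# A short proof of correct variable selection via $\ell_1$ and $\ell_1+\ell_2$ penalization in linear and logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of the finite sample variable selection theorem of Bunea (2008) for the Lasso and the elastic net. Consider the box whose opposite corners are the true coefficient vector and a soft-thresholded copy of it. One convexity inequality shows that projection onto this box strictly lowers the penalized criterion at every point outside it. The box therefore contains all minimizers, and it determines their signs. The same argument covers both penalties and both models. For linear regression we obtain the original theorem with better constants, after making explicit the tail assumption that its proof uses for real responses. For logistic regression we show that the original signal condition is insufficient. We prove the theorem with a corrected signal condition, sharp up to a factor $5/3$, and with no other hypothesis strengthened.

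## 1. Introduction

Variable selection via $\ell_1$ penalization is usually analyzed indirectly. One solves an auxiliary problem that involves only the true variables, bounds the error of its solution, certifies that it also solves the full problem, and transfers the conclusion to any other solutions. This paper shows that, under a coherence condition on the design, a direct comparison of two values of the criterion is enough.

Formally, let $Y_1,\dots,Y_n$ be independent with $\mathbb{E}Y_i=g(\mathbf X_i^\top\beta^*)$, where $\mathbf X_i,\beta^*\in\mathbb R^M$. The link is $g(z)=z$ in the linear model. In the logistic model $Y_i\in\{0,1\}$ and $g(z)=e^z/(1+e^z)$. Let $I^*$ be the support of $\beta^*$ and $\widehat I$ that of an estimate. The main result of Bunea [1] gives conditions under which $\widehat I=I^*$ at a prescribed level of confidence, for given $n$ and $M$. It is stated as Theorem 3.5 there for the linear model and as Theorem 3.7 for the logistic model.

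Our Theorem 3.1 contains both parts of the linear theorem, and allows a smaller tuning parameter and larger correlations. Two qualifications are needed, and we show by examples that neither can be avoided.

* For real responses, the statement in [1] mentions only a variance, while its proof applies Bernstein's inequality. We state a tail assumption that justifies this step.
* The logistic theorem is false as printed. We prove the inclusion $\widehat I\subseteq I^*$ under its original hypotheses. For the reverse inclusion, the lower bound on the signal has to be divided by the smallest slope of the link.

Section 2 contains the box argument and a standard bound on the noise. Section 3 compares the argument with earlier proofs and states the selection theorems, and Section 4 summarizes. The theorems are deduced in Appendix A. The two examples, which the proofs do not use, are in Appendix B.

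### 1.1. Notation

We write $|\cdot|_q$ for the $\ell_q$ norm and $k^*\ge1$ for the size of $I^*$. Let $B$ and $D$ be any numbers with $|\beta^*|_\infty\le B$ and $|\beta^*|_1\le D$, and let $0<\delta<1$. The design satisfies
$$\frac1n\sum_{i=1}^nX_{ij}^2=1,\qquad |X_{ij}|\le L,$$
so $L\ge1$. We treat it as fixed. For a random design that satisfies our conditions almost surely, the results follow by conditioning. Put
$$W_i=Y_i-\mathbb EY_i,\qquad w_j=\frac1n\sum_{i=1}^nW_iX_{ij}.$$

For $r>0$ and $c\ge0$, the estimates in the two models minimize, respectively,
$$\frac1n\sum_{i=1}^n(Y_i-\mathbf X_i^\top\beta)^2+2r|\beta|_1+c|\beta|_2^2,\tag{1.1}$$
$$\frac1n\sum_{i=1}^n\left\{\log(1+e^{\mathbf X_i^\top\beta})-Y_i\mathbf X_i^\top\beta\right\}+2r|\beta|_1+c|\beta|_2^2.\tag{1.2}$$
The Lasso is the case $c=0$ and the elastic net is the case $c>0$. Minimizers exist because both criteria are continuous and at least $2r|\beta|_1$. Different Lasso minimizers can in general have different supports [14], so our conclusions are stated for all minimizers simultaneously.

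After halving (1.1), both criteria have the form $F(\beta)=G(\beta)+\lambda|\beta|_1$, where $G$ is convex and
$$\partial_jG(\beta)=\frac1n\sum_{i=1}^nX_{ij}\left\{g(\mathbf X_i^\top\beta)-g(\mathbf X_i^\top\beta^*)\right\}-w_j+\gamma\beta_j.\tag{1.3}$$
With $\kappa=\min_{|z|\le LD}g'(z)$, the constants are
$$(\lambda,\gamma,\kappa)=\begin{cases}(r,\ c,\ 1)&\text{in the linear model},\\ (2r,\ 2c,\ g'(LD))&\text{in the logistic model}.\end{cases}$$

## 2. Sparse boxes for the $\ell_1$ and $\ell_1+\ell_2$ penalized estimates

In this section we enclose the estimates in a box whose sides outside $I^*$ reduce to $\{0\}$. It takes the place of the $\ell_1$ balls of [1, Section 2].

### 2.1. Conditions on the design matrix

We use two conditions from [1] and keep their names.

*Condition Identif.* For all $k\in I^*$ and $j\ne k$,
$$\left|\frac1n\sum_{i=1}^nX_{ij}X_{ik}\right|\le\frac d{k^*}.$$

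For $a\in\mathbb R^n$ let $H_{jk}(a)=\frac1n\sum_{i}g'(a_i)X_{ij}X_{ik}$.

*Condition Lidentif, with radius $u$.* For all $k\in I^*$ and $j\ne k$,
$$|H_{jk}(a)|\le\frac d{k^*}\quad\text{whenever}\quad\max_i|a_i-\mathbf X_i^\top\beta^*|\le u.$$

The second condition is written in [1] with a supremum over $a$. We state it in the uniform form in which the proofs there use it. For the linear link the two conditions coincide, whatever the radius.

### 2.2. A box that contains every minimizer

The next lemma is deterministic. Set
$$R=\frac{2\lambda+\gamma B}{\kappa+\gamma}.$$

**Lemma 2.1.** *Assume Condition Lidentif with radius $Lk^*R$, and let $\eta$ satisfy $|w|_\infty+dR<\eta\le\lambda$. Define*
$$\theta_j=\operatorname{sign}(\beta_j^*)\,\frac{(\kappa|\beta_j^*|-\lambda-\eta)_+}{\kappa+\gamma}.$$
*Then, for every minimizer $\widehat\beta$ of $F$ and every $j$, the coordinate $\widehat\beta_j$ lies in the closed interval with endpoints $\theta_j$ and $\beta_j^*$. In particular, $\widehat\beta_j=0$ if $j\notin I^*$, and $\widehat\beta_j$ is non-zero with the sign of $\beta_j^*$ if $\kappa|\beta_j^*|>\lambda+\eta$.*

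*Proof.* Changing the signs of some columns, we may assume that all $\beta_j^*\ge0$. Then $0\le\theta_j\le\beta_j^*$ and $\beta_j^*-\theta_j\le R$. Given $\beta\in\mathbb R^M$, let $p_j$ be the point of $[\theta_j,\beta_j^*]$ nearest to $\beta_j$. It suffices to show that $F(\beta)>F(p)$ unless $\beta=p$.

The vector $p$ vanishes outside $I^*$, and it satisfies $|p|_1\le D$ and $|p-\beta^*|_1\le k^*R$. Apply the mean value theorem to each difference in (1.3), evaluated at $p$. The intermediate points satisfy $|a_i|\le LD$ and $|a_i-\mathbf X_i^\top\beta^*|\le Lk^*R$, and we obtain
$$G_j:=\partial_jG(p)=H_{jj}(a)(p_j-\beta_j^*)+\gamma p_j+e_j,\qquad e_j=\sum_{k\in I^*\setminus\{j\}}H_{jk}(a)(p_k-\beta_k^*)-w_j.$$
Here $H_{jj}(a)\ge\kappa$ and $|e_j|\le dR+|w|_\infty<\eta$.

By convexity of $G$,
$$F(\beta)-F(p)\ge\sum_{j=1}^MT_j,\qquad T_j=G_j(\beta_j-p_j)+\lambda(|\beta_j|-p_j).\tag{2.1}$$
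If $\beta_j=p_j$ then $T_j=0$. Otherwise one of three cases occurs.

1. If $\beta_j>p_j=\beta_j^*$, then $G_j\ge e_j>-\lambda$, so $T_j=(G_j+\lambda)(\beta_j-p_j)>0$.
2. If $\beta_j<p_j=\theta_j=0$, then $G_j\le e_j<\lambda$, so $T_j=(\lambda-G_j)|\beta_j|>0$.
3. If $\beta_j<p_j=\theta_j>0$, then $G_j<\kappa(\theta_j-\beta_j^*)+\gamma\theta_j+\eta=-\lambda$, so $T_j\ge(G_j+\lambda)(\beta_j-p_j)>0$. $\square$

### 2.3. The size of the noise

For real responses we use the following tail assumption.

*Assumption N.* There is $\sigma>0$ such that $\mathbb Ee^{tW_i}\le e^{\sigma^2t^2}$ for all $i$ and all $|t|\le1/2$.

It holds for Gaussian errors of variance at most $\sigma^2$. It also follows from Bernstein's moment condition $\mathbb E|W_i|^m\le m!\,\sigma^2/2$ for $m\ge2$, because then $\mathbb Ee^{tW_i}\le1+\sigma^2t^2/\{2(1-|t|)\}$. This moment condition gives exactly the constants used in [1, display (4.5)].

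We take
$$r\ge2\sqrt{\frac{2\log(2M/\delta)}n}\qquad\text{if }Y_i\in\{0,1\},\tag{2.2}$$
$$r\ge4\sigma\sqrt{\frac{\log(2M/\delta)}n}\ \vee\ \frac{8L\log(2M/\delta)}n\qquad\text{if }Y_i\in\mathbb R.\tag{2.3}$$

**Lemma 2.2.** *For binary responses, (2.2) implies $\mathbb P(|w|_\infty<r/4)\ge1-\delta$. Under Assumption N, (2.3) implies $\mathbb P(|w|_\infty<r/2)\ge1-\delta$.*

*Proof.* Hoeffding's inequality [4] states that a sum $S$ of independent centered variables, with ranges of lengths $l_i$, satisfies $\mathbb P(|S|\ge x)\le2\exp(-2x^2/\sum_il_i^2)$. For binary responses it applies to $w_j$ with $l_i=|X_{ij}|/n$, and gives
$$\mathbb P(|w_j|\ge r/4)\le2e^{-nr^2/8}\le\delta/M.$$
Under Assumption N, let $t=\min\{r/(4\sigma^2),\,1/(2L)\}$. Markov's inequality for $e^{\pm ntw_j}$ gives
$$\mathbb P(|w_j|\ge r/2)\le2e^{n\sigma^2t^2-ntr/2}\le2e^{-ntr/4}\le\delta/M.$$
In both cases, sum over $j$. $\square$

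## 3. Correct subset selection

The standard proof of support recovery is the primal-dual witness method of Wainwright [16]; see also Fuchs [3], Tropp [15], Meinshausen and Bühlmann [12], and Zhao and Yu [17]. The elastic net is treated in [6], and non-quadratic losses in [2, 5, 9, 13]. It is the simplest earlier route we know to the theorems below. Specialized to Condition Identif, it has four steps:

1. Minimize the criterion over vectors supported on $I^*$, and derive the subgradient equations.
2. Bound the error of this restricted solution. For the logistic loss, one must first confine it to a region where the Hessian is controlled.
3. Check strict dual feasibility outside $I^*$, so that it solves the full problem.
4. Show that the conclusion extends to every other minimizer.

The proof in [1] follows this pattern. It carries out the second step through a restricted eigenvalue bound and an $\ell_1$ oracle inequality, with a chaining bound in the logistic case. Lounici [10] bounds all Lasso minimizers in sup-norm without a witness, but also uses a restricted eigenvalue bound, and selects variables only after thresholding.

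In Lemma 2.1 the comparison point $p$ is explicit, and it is close to $\beta^*$ by definition. Steps 1, 2 and 4 therefore disappear. What remains is a gradient bound of the kind used in step 3, and (2.1) turns it into both inclusions at once. The witness method keeps the advantage of covering designs that satisfy only the weaker irrepresentable condition.

The ingredients of our argument have precedents. Comparing a minimizer with its truncation is Stampacchia's method for proving maximum principles [8]. Lv and Fan [11] and Fan and Lv [2] check signs on the faces of a cube in order to solve the restricted equations by Miranda's theorem. Splitting off the diagonal term and bounding the rest by coherence is standard; it appears in [1, 10] and in the analysis of iterative thresholding [7]. Our contribution is to truncate the full problem at the particular box of Lemma 2.1, an argument we have not seen elsewhere.

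### 3.1. The Lasso and the elastic net in linear regression

**Theorem 3.1.** *In the linear model, suppose either that the responses are binary and (2.2) holds, or that Assumption N and (2.3) hold. Assume that*
$$\min_{j\in I^*}|\beta_j^*|\ge2r,$$
*and that one of the following is satisfied:*

*(1) $c=0$, and Condition Identif holds with $d\le1/4$;*

*(2) $c=r/(2B)$, and Condition Identif holds with $d\le(1+c)/5$.*

*Then, with probability at least $1-\delta$, every minimizer of (1.1) has the same signs as $\beta^*$, and in particular $\widehat I=I^*$.*

*Remark 1.* Theorem 3.5 of [1] has the same signal condition and the same choice of $c$. The remaining quantities compare as follows, where $K$ is an upper bound on $k^*$.

| | [1, Theorem 3.5] | Theorem 3.1 |
|---|---|---|
| Bound on $d$, Lasso | $1/15$ | $1/4$ |
| Bound on $d$, elastic net | $(1+c)/17.5$ | $(1+c)/5$ |
| Logarithm in (2.2) | $\log(2KM/\delta)$ | $\log(2M/\delta)$ |
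| Logarithm in (2.3) | $\log(4KM/\delta)$ | $\log(2M/\delta)$ |
| First factor in (2.3) | $4L\sigma$ | $4\sigma$ |
| Failure probability | $3\delta+\delta/M$ | $\delta$ |

Every design and tuning parameter allowed there is thus allowed here.

*Remark 2.* Assumption N is used only to obtain $\mathbb P(|w|_\infty\ge r/2)\le\delta$. This is also the conclusion of [1, display (4.5)], so any other hypothesis that justifies that display would serve equally well. A finite variance alone is insufficient, as shown in Appendix B.2.

### 3.2. The Lasso and the elastic net in logistic regression

**Theorem 3.2.** *In the logistic model, let $\kappa=g'(LD)$, let $r$ satisfy (2.2), and let $0\le c\le2r/B$. Assume Condition Lidentif with radius $8Lrk^*/\kappa$ and $d\le(\kappa+2c)/32$. Then, with probability at least $1-\delta$, every minimizer of (1.2) satisfies*
$$\left\{j:|\beta_j^*|\ge2.5\,r/\kappa\right\}\subseteq\widehat I\subseteq I^*.$$
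*In particular, $\widehat I=I^*$ on this event if $\min_{j\in I^*}|\beta_j^*|\ge2.5\,r/\kappa$.*

To compare this with Theorem 3.7 of [1], put
$$s=(1+e^{6LD})^{-4},\qquad\epsilon=\frac{\log2}{2^{(M\vee n)+1}\,r}.$$
That theorem takes
$$r\ge(6+4\sqrt2)L\sqrt{\frac{2\log(2(M\vee n))}n}+2L\sqrt{\frac{2\log(2M/\delta)}n}+\frac1{4(M\vee n)}.\tag{3.1}$$
It assumes Condition Identif, and Condition Lidentif with radius
$$u=\frac{4Lrk^*}{sb}+L(1+1/r)\epsilon,\tag{3.2}$$
where, for the Lasso and the elastic net respectively,
$$\begin{aligned}&c=0,&&d\le\frac s{16+2s(7+\epsilon)},&&0<b\le1-d(7+\epsilon),\\&c=\frac{2r}B,&&d\le\frac{s+c}{17+2s(8+\epsilon)},&&0<b\le1-d(8+\epsilon).\end{aligned}\tag{3.3}$$

These hypotheses imply ours. Indeed, (3.1) implies (2.2) because $L\ge1$. Moreover, $\kappa\ge(1+e^{LD})^{-2}\ge4s$, so $u\ge8Lrk^*/\kappa$ and $d\le(s+c)/16\le(\kappa+2c)/32$.

The difference lies in the signal. It is asserted in [1] that $\mathbb P(\widehat I=I^*)\ge1-5\delta$ as soon as
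$$\min_{j\in I^*}|\beta_j^*|\ge3.5r+3(1+1/r)\epsilon,\tag{3.4}$$
with the factor $3$ omitted for the elastic net. The next result disproves this assertion. It also shows that $2.5$ cannot be replaced by $1.5$ in Theorem 3.2, for any $D$.

**Proposition 3.3.** *Fix $D>0$ and $0<\delta<1/6$. For every sufficiently large $n$ divisible by $4$, there is a logistic model with $M=k^*=2$, $L=1$ and*
$$\min_{j\in I^*}|\beta_j^*|=1.5\,r/\kappa$$
*that satisfies the hypotheses of both parts of [1, Theorem 3.7], and in which both estimates have $\mathbb P(\widehat I=I^*)\le\delta<1-5\delta$.*

*Remark 3.* The gap in [1] occurs after display (4.17), where the coherence bound $d/k^*$ is applied to every term of a sum. The diagonal term of that sum has coefficient $n^{-1}\sum_i(1-g'(a_i))X_{ik}^2\ge3/4$. Signal conditions that involve the inverse curvature of the loss also appear in [9, 13].

## 4. Conclusions

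Under the coherence conditions of [1], correct selection follows from the single inequality (2.1) and a bound on $|w|_\infty$.

*Linear regression.* Both methods recover $I^*$ with probability at least $1-\delta$ when the true coefficients have size at least $2r$. The proof also shows that no coefficient is overestimated in absolute value, and that $|\widehat\beta-\beta^*|_\infty\le R$.

*Logistic regression.* The same lemma applies, because every point of the box has $\ell_1$ norm at most $|\beta^*|_1$. The curvature is therefore controlled without a preliminary consistency result. The detection threshold is of order $r/g'(LD)$, and this dependence on $D$ cannot be removed.

## Appendix A

*Proof of Theorem 3.1.* Here $\lambda=r$, $\gamma=c$ and $\kappa=1$. Thus $R=2r$ in case (1) and $R=2.5r/(1+c)$ in case (2), so $dR\le r/2$ in both. By Lemma 2.2, $|w|_\infty<r/2$ with probability at least $1-\delta$. On this event choose $\eta$ with $|w|_\infty+dR<\eta<r$. Then $\lambda+\eta<2r\le|\beta_j^*|$ for all $j\in I^*$, and Lemma 2.1 gives the result. $\square$

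*Proof of Theorem 3.2.* Here $\lambda=2r$ and $\gamma=2c$, so $R\le8r/(\kappa+2c)$. Hence $Lk^*R\le8Lrk^*/\kappa$ and $dR\le r/4$. By Lemma 2.2, $|w|_\infty<r/4$ with probability at least $1-\delta$. On this event choose $\eta$ with $|w|_\infty+dR<\eta<r/2$. Then $\lambda+\eta<2.5r$, and Lemma 2.1 gives the result. $\square$

## Appendix B

Both examples use fixed designs with centered and normalized columns, as required in [1, Section 1.1]. Independent identically distributed rows cannot meet these two constraints almost surely, so we read the statements of [1] conditionally on the design.

### B.1. The signal condition in logistic regression

*Proof of Proposition 3.3.* Let each of the four vectors $(\pm1,\pm1)$ occur $n/4$ times as a row. Take equality in (3.1), so that $r\to0$ and $(1+1/r)\epsilon=o(r)$. Set
$$\kappa=g'(D),\quad t=1.5\,r/\kappa,\quad\beta^*=(D-t,\ t),\quad B=D,\quad d=s/20,\quad b=1/2.$$

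We first verify the hypotheses for large $n$. We have $0<t<D/2$, so $|\beta^*|_1=D$ and the smaller coefficient is $t$. Since $\kappa\le1/4$, we have $t\ge6r$, and (3.4) holds. The bounds on $d$ and $b$ in (3.3) hold because $s\le1/16$ and $\epsilon\le1$. The columns are orthogonal, which gives Condition Identif.

The radius (3.2) tends to zero, each $\mathbf X_i^\top\beta^*$ equals $\pm D$ or $\pm(D-2t)$, and $g'$ is even and continuous. Hence $g'(a_i)=\kappa+o(1)$, uniformly over $i$ and over all $a$ within that radius. By orthogonality, $H_{12}(a)=o(1)$ uniformly. Since $d$ is fixed, Condition Lidentif holds.

Now use (1.3) and the identity $g(-z)=1-g(z)$. For every $\beta_1$ and every $c\ge0$,
$$\partial_2G(\beta_1,0)=-\tfrac12\{g(D)-g(D-2t)\}-w_2=-(1.5+o(1))\,r-w_2.$$
By Lemma 2.2, $|w_2|<r/4$ with probability at least $1-\delta$. On this event, for large $n$, we have $|\partial_2G(\beta_1,0)|<2r$. Convexity then gives
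$$F(\beta_1,\beta_2)-F(\beta_1,0)\ge\left(2r-|\partial_2G(\beta_1,0)|\right)|\beta_2|>0\qquad\text{for }\beta_2\ne0.$$
Every minimizer therefore omits the second variable. $\square$

### B.2. The tail assumption in linear regression

Let $n$ be even, $M=K=1$ and $\delta=1/n$, and let $X_{i1}=\pm1$ equally often. Set
$$r=8\sqrt{\log(4n)/n},\qquad\beta^*=2r,\qquad q=(2nr)^{-2}.$$
Let the errors be independent, equal to $2nr$ or $-2nr$ with probability $q/2$ each, and zero otherwise. They have mean zero and variance one. For large $n$, this $r$ is admissible in [1, Theorem 3.5] for any $\sigma\le2$, and that theorem would bound the failure probability by $4/n$.

Consider the event that exactly one error is non-zero and that it satisfies $W_iX_{i1}=-2nr$. On this event $\sum_iY_iX_{i1}=0$, so (1.1) equals a constant plus $(1+c)\beta^2+2r|\beta|$, and $\widehat I$ is empty. The event has probability
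$$\frac{nq}2(1-q)^{n-1}\sim\frac1{512\log(4n)},$$
which exceeds $4/n$ for large $n$.
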